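# Optimal Query Bounds and a Sharp Threshold for Quantum Tolerant Junta Testing

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many quantum queries are needed to tell whether an $n$-qubit unitary, or an $n$-bit Boolean function, is $\varepsilon_1$-close to a $k$-junta or $\varepsilon_2$-far from all $k$-juntas. Call constants $\varepsilon_1<\varepsilon_2$ *separated* if $\varepsilon_2>\varepsilon_1\sqrt{2-\varepsilon_1^2}$ (for unitaries) or $\varepsilon_2>2\varepsilon_1(1-\varepsilon_1)$ (for Boolean functions). We prove the following.

1. For separated constants, the query complexity is $\Theta(k)$. The tester is non-adaptive and uses only single-qubit operations. The lower bound allows adaptive, inverse and controlled queries.
2. For all other constants, testing unitaries without inverse queries takes $2^{\Theta(k)}$ queries. For Boolean functions, non-adaptive testers need $2^{\Omega(\sqrt k)}$ queries once $\varepsilon_2<2\varepsilon_1(1-\varepsilon_1)$. No adaptive tester handles all parameters with $\mathrm{poly}(k,1/(\varepsilon_2-\varepsilon_1))$ queries.
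3. With inverse queries, unitaries can be tested at every constant gap with $2^{O(k^{1/3}\log k)}$ queries.

The first result improves the $O(k\log k)$-query testers of Bao, Liu, Yao, Ye and Zhang, and raises the general lower bound from $\Omega(\sqrt k)$ to the optimal $\Omega(k)$. The second addresses a question of Tal and Yuan. The third improves the previous bound of $2^{O(k\log k)}$.

## 1 Introduction

A property tester inspects a large object through a few queries and decides whether it has a given property or is far from having it. A *tolerant* tester [PRR06] must also accept objects that are merely close to the property. This is the natural requirement for quantum devices, which never implement a target operation exactly.

We consider the property of being a *$k$-junta*. A Boolean function is a $k$-junta if it depends on at most $k$ variables. A unitary is a $k$-junta if it acts as the identity outside some $k$ qubits.

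**Problem 1.1 (Tolerant Junta Testing).** Given oracle access to an $n$-qubit unitary $U$, or to $f:\{\pm1\}^n\to\{\pm1\}$, decide whether its distance from the $k$-juntas is at most $\varepsilon_1$ or at least $\varepsilon_2$.

The distances are defined in Section 2. It is convenient to restate the parameters as correlations:
$$\gamma_i:=1-\varepsilon_i^2\ \text{ for unitaries},\qquad \gamma_i:=1-2\varepsilon_i\ \text{ for Boolean functions}.$$
Unless stated otherwise, $0<\gamma_2<\gamma_1<1$ are constants. In both settings, being separated means exactly that $\gamma_2<\gamma_1^2$.

### 1.1 Related Work

**Quantum Standard Testing.** When $\varepsilon_1=0$, the complexity is $\Theta(\sqrt k)$ for Boolean functions, and also for unitaries if the inverse is available. Without the inverse, unitaries take $\Theta(k/\log k)$ queries. These tight bounds are due to Bao, Gao and Yao [BGY26], following [AS07, ABRW16, BKT20, CNY23]; see also [KMSS26]. To our knowledge, they were also the best quantum lower bounds for tolerant testing.

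**Classical Tolerant Testing.** Non-adaptive testers take $2^{\widetilde\Theta(\sqrt k)}$ queries [CDL+24, NP24]. For adaptive testers, the best upper bound is $2^{\widetilde O(k^{1/3})}$ [CPS26]. The best lower bound is $k^{\Omega(\log(1/(\varepsilon_2-\varepsilon_1)))}$ [CP23, TY26].

**Quantum Tolerant Testing.** The first testers for unitaries used $\exp(k)$ queries [CLL24, ADE25]. Bao, Liu, Yao, Ye and Zhang [BLY+26] reached $O(k\log k)$ queries when $\varepsilon_2>2\sqrt2\,\varepsilon_1$ for unitaries and $\varepsilon_2>4\varepsilon_1$ for Boolean functions. With single-qubit operations, their factors become $2\sqrt3$ and $6$. They also test unitaries at any gap with $2^{O(k\log k)}$ controlled queries.

Tal and Yuan [TY26] observed that the Boolean tester of [BLY+26] works whenever $\gamma_2<\gamma_1^2$. They asked whether an efficient quantum tester exists when $\gamma_2\ge\gamma_1^2$, noting that a negative answer would need a new superpolynomial quantum lower bound.

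**Table 1.** Quantum tolerant testing of $k$-juntas.

| Parameters | Setting | Previous bounds | This work |
|---|---|---|---|
| $\gamma_2<\gamma_1^2$ | Boolean | $\Omega(\sqrt k)$, $O(k\log k)$ | $\Theta(k)$ |
| $\gamma_2<\gamma_1^2$ | unitary | $\Omega(\sqrt k)$; $O(k\log k)$ if $\varepsilon_2>2\sqrt2\varepsilon_1$ | $\Theta(k)$ |
| $\gamma_2\ge\gamma_1^2$ | unitary, no inverse | $\Omega(k/\log k)$, $2^{O(k\log k)}$ | $2^{\Theta(k)}$ |
| $\gamma_2>\gamma_1^2$ | Boolean, non-adaptive | $\Omega(\sqrt k)$, $2^{\widetilde O(\sqrt k)}$ | $2^{\Omega(\sqrt k)}$ |
| any | unitary, with inverse | $2^{O(k\log k)}$ | $2^{O(k^{1/3}\log k)}$ |

### 1.2 Our Results

Our testers succeed with probability $9/10$. Our lower bounds hold against success probability $2/3$, for all large $k$ and all $n\ge 2k+1$.

**Theorem 1.2 (Tolerant Tester with Single-Qubit Operations).** If $\gamma_2<\gamma_1^2$, then Problem 1.1 has a non-adaptive $O(k)$-query tester, for both unitaries and Boolean functions. It uses only single-qubit operations, and no ancillas, inverse queries or controlled queries.

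In particular, $\varepsilon_2\ge\sqrt2\,\varepsilon_1$ suffices for unitaries and $\varepsilon_2\ge2\varepsilon_1$ suffices for Boolean functions. The next theorem shows that no further resource reduces the query count.

**Theorem 1.3 (Linear Lower Bound).** For all constants $0<\gamma_2<\gamma_1<1$, Problem 1.1 requires $\Omega(k)$ quantum queries, for both unitaries and Boolean functions. This holds for adaptive testers with inverse and controlled queries.

Thus any constant amount of tolerance makes quantum junta testing quadratically harder. The condition $\gamma_2<\gamma_1^2$ is also necessary, in the following senses.

**Theorem 1.4 (Lower Bounds beyond the Threshold).**

- (a) If $\gamma_2\ge\gamma_1^2$, every adaptive tester for unitaries that queries only $U$ and controlled-$U$ makes $\Omega(2^{k/2})$ queries.
- (b) If $\gamma_2>\gamma_1^2$, every non-adaptive quantum tester for Boolean functions makes $2^{\Omega(\sqrt k)}$ queries.
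- (c) For every even $\ell$ with $2\le\ell\le k/4$, there are parameters with $\gamma_1-\gamma_2=\Theta(2^{-3\ell/2})$ for which every adaptive quantum tester for Boolean functions makes $\Omega((k/\ell)^{\ell/12})$ queries.

Parts (b) and (c) also hold for unitaries, even with inverse queries. Taking $\ell\approx\log k$ in (c) gives a $k^{\Omega(\log k)}$ bound at gap $1/\mathrm{poly}(k)$. So the question of Tal and Yuan has a negative answer for non-adaptive testers, and for adaptive testers whose cost must be polynomial in $k$ and the inverse gap. It remains open for adaptive testers at fixed constant parameters.

**Theorem 1.5 (General Tolerant Testers for Unitaries).** For all constants $0<\gamma_2<\gamma_1<1$, there are testers for unitaries that make

- (a) $2^{O(k)}$ non-adaptive queries to $U$;
- (b) $2^{O(k^{1/3}\log k)}$ adaptive queries to $U$ and $U^\dagger$.

Together these theorems classify testers that query only $U$, which is the model of the main result of [BLY+26]. For every pair of constants, the complexity is $\Theta(k)$ if $\gamma_2<\gamma_1^2$ and $2^{\Theta(k)}$ otherwise.

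### 1.3 Technical Overview

**Flip-Sample.** Like [BLY+26], we estimate the Pauli weight of $U$ inside each $k$-set. We use the unbiased estimator that Flammia and O'Donnell [FO21] introduced for Pauli channels, so single-qubit operations cost nothing in the gap. A VC-dimension bound replaces the coordinate extractor of [BLY+26] and removes the logarithm.

**The Linear Lower Bound.** We build an addressing function, as in [AS07, ABRW16], from a random constraint system. Choosing which variables to omit amounts to choosing a local assignment for each constraint. Few addresses are damaged if these assignments agree globally, and almost all are damaged if the system is random. Planted and random systems agree on any small linear number of constraints, as in [BOT02, Yos11]. This kind of indistinguishability was used against quantum testers in [AMSS25].

**The Threshold.** The correlation with juntas on $T$ is the mean singular value of a normalized partial trace. The Pauli weight is the mean *squared* singular value. A spectrum that is identically $\gamma$ and a $0/1$ spectrum with a $\gamma^2$ fraction of ones have the same weight, but correlations $\gamma$ and $\gamma^2$. We show that forward-only and non-adaptive testers cannot tell such spectra apart.

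**Arbitrary Gap.** Inverse queries give access to higher moments of the singular values. We show that these moments are close to low-degree polynomials in the indicator vector of $T$, once a suitable "core" of $T$ is fixed. The trade-off between cores and Chebyshev polynomials comes from [CPS26, DKR25]. The additional step here is to control products of noncommuting operators.

## 2 Preliminary

For $T\subseteq[n]$, write $\overline T=[n]\setminus T$.

### 2.1 Boolean Functions

The distance between Boolean functions is $\Pr_x[f(x)\ne g(x)]$. Let $f_T(x)=\mathbb E[f(y)\mid y_T=x_T]$. The closest junta on $T$ is the sign of $f_T$, at distance $(1-\mathbb E|f_T|)/2$. We query $f$ through the diagonal unitary $U_f|x\rangle=f(x)|x\rangle$. Controlled-$U_f$ is equivalent to the usual bit-flip oracle.

### 2.2 Unitary Operators

Let $\tau$ be the normalized trace, $\|A\|_2^2=\tau(A^\dagger A)$ and $|A|=(A^\dagger A)^{1/2}$. As in [BLY+26], the distance between unitaries is $\sqrt{1-|\tau(U^\dagger V)|}$.

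Every operator has a Pauli expansion $A=\sum_x\widehat A(x)\sigma_x$, with $\|A\|_2^2=\sum_x|\widehat A(x)|^2$. Let $\Pi_T$ delete the terms with $\mathrm{supp}(x)\not\subseteq T$. Equivalently, $\Pi_T$ averages over conjugation by the Paulis on $\overline T$. Define
$$U_T=\Pi_TU,\qquad c_T=\tau|U_T|,\qquad w_T=\|U_T\|_2^2,\qquad c(U)=\max_{|T|\le k}c_T .$$
For $U=U_f$ we have $c_T=\mathbb E|f_T|$, and we write $c(f)=c(U_f)$.

**Lemma 2.1.**

1. The distance from the $k$-juntas is $\sqrt{1-c(U)}$ for unitaries and $(1-c(f))/2$ for Boolean functions.
2. If $T'\subseteq T$, then $c_{T'}\le c_T\le c_{T'}+\|U_T-U_{T'}\|_2$.
3. $c_T^2\le w_T\le c_T$.

*Proof.* If $V$ acts only on $T$, then $\tau(U^\dagger V)=\tau(U_T^\dagger V)$. By the polar decomposition, the largest possible modulus of this quantity is $\tau|U_T|$. This gives item 1. Item 2 holds because $\tau|\cdot|$ is a unitarily invariant norm bounded by $\|\cdot\|_2$. For item 3, $U_T$ is an average of unitaries, so its singular values lie in $[0,1]$. Their mean is $c_T$ and their mean square is $w_T$. ∎

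Item 1 appears in [BLY+26], and the Boolean case of item 3 appears in [TY26]. By item 1, Problem 1.1 asks whether $c\ge\gamma_1$ (Yes) or $c\le\gamma_2$ (No). Since $U_f=U_f^\dagger$, every Boolean lower bound also holds for unitaries with inverse queries.

The *Choi state* of $U$ is obtained by applying $U$ to half of $n$ EPR pairs. Its amplitudes in the Bell basis are the coefficients $\widehat U(x)$. Measuring it and returning $\mathrm{supp}(x)$ gives a *Fourier sample*.

### 2.3 Query Models and Tools

A *non-adaptive* tester applies all its queries in parallel to an arbitrary entangled state and then performs a joint measurement. We write $Q$ for the number of queries. Adding irrelevant variables does not change $c$, so it suffices to prove each lower bound for one $n\le2k+1$.

**Fact 2.2 ([Ver18, Theorem 8.3.23]).** Let a class of events have VC dimension at most $d$, where $d\ge1$. Given $M$ independent samples, the largest difference between the empirical and true probabilities of an event in the class has expectation $O(\sqrt{d/M})$.

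**Fact 2.3 ([BBC+01]).** The acceptance probability of a $Q$-query quantum algorithm is a polynomial of degree at most $2Q$ in the values of $f$.

## 3 Efficient Tolerant Junta Tester using Single-Qubit Operations

### 3.1 Subroutine: Estimating All Weights at Once

> **Algorithm 1: Flip-Sample$(U)$**
>
> **Input:** oracle access to $U$. **Output:** a set $F\subseteq[n]$.
>
> 1. Independently for each qubit $i$, choose a uniform $P_i\in\{X,Y,Z\}$ and a uniform sign, and prepare the corresponding eigenstate of $P_i$.
> 2. Apply $U$ and measure each $P_i$.
> 3. Return the set of qubits whose outcome differs from the prepared sign.

**Lemma 3.1.** For every $T$, we have $\mathbb E\,(-1/2)^{|F\setminus T|}=w_T$.

*Proof.* Fix the bases, and let $F(x)$ be the set of positions where $\sigma_x$ anticommutes with $P_i$. We claim that $\Pr[F=F_0]=\sum_{x:F(x)=F_0}|\widehat U(x)|^2$.

Single-qubit Cliffords permute the Paulis up to sign, so we may assume that every $P_i$ is $Z$. Then
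$$\Pr[F=F_0]=2^{-n}\sum_y|\langle y\oplus 1_{F_0}|U|y\rangle|^2 .$$
The part of $U$ lying on these matrix entries is $\sum_{x:F(x)=F_0}\widehat U(x)\sigma_x$, and the claim follows from Parseval's identity.

Hence $F$ is distributed as a Fourier sample $S$ in which each element is kept independently with probability $2/3$. Each element of $S\setminus T$ contributes a factor $\frac13-\frac23\cdot\frac12=0$ to the expectation. What remains is $\Pr[S\subseteq T]=w_T$. ∎

**Lemma 3.2.** Given $M$ independent outputs $F_1,\dots,F_M$, let $\widetilde w_T=\frac1M\sum_t(-1/2)^{|F_t\setminus T|}$. Then
$$\mathbb E\max_{|T|\le k}|\widetilde w_T-w_T|=O(\sqrt{k/M}).$$

*Proof.* For $j\ge0$, consider the class of events $\{F:|F\setminus T|\le j\}$ with $|T|\le k$. Suppose it shatters $m$ sets. Some event contains all of them, so their union $W$ has at most $k+jm$ elements. The pattern induced by $T$ depends only on $T\cap W$. Therefore
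$$2^m\le\sum_{i\le k}\binom{k+jm}{i}\le\big(e(1+jm/k)\big)^k,$$
which forces $m=O(k\log(j+2))$.

For every integer $r\ge0$, we have $(-1/2)^r=\frac32\sum_{j\ge0}(-1/2)^j\,\mathbf 1[r\le j]$. Applying Fact 2.2 to each $j$ bounds the expected error by $\sum_j2^{-j}\,O(\sqrt{k\log(j+2)/M})=O(\sqrt{k/M})$. ∎

### 3.2 An $O(k)$-query Non-adaptive Tester

> **Algorithm 2: Linear-Junta-Tester$(U,k,\gamma_1,\gamma_2)$**
>
> **Input:** oracle access to $U$, with $\delta:=\gamma_1^2-\gamma_2>0$. **Output:** Yes or No.
>
> 1. Run Flip-Sample $M=\lceil C_0k/\delta^2\rceil$ times, where $C_0$ is a large absolute constant.
> 2. Output Yes if and only if $\max_{|T|\le k}\widetilde w_T\ge\gamma_2+\delta/2$.

**Theorem 3.3 (Formal version of Theorem 1.2).** For any $\gamma_2<\gamma_1^2$, not necessarily constant, Algorithm 2 makes $O(k/\delta^2)$ queries and is correct with probability at least $9/10$.

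*Proof.* By Lemma 3.2 and Markov's inequality, with probability at least $9/10$ every estimate has error less than $\delta/2$. By Lemma 2.1, a Yes instance has some $w_T\ge\gamma_1^2=\gamma_2+\delta$, while a No instance has $w_T\le\gamma_2$ for all $|T|\le k$. ∎

**For Boolean functions.** Run the same algorithm on $U_f$.

## 4 Linear Lower Bound for All Constant Gaps

**Theorem 4.1 (Formal version of Theorem 1.3).** For every constant $\eta\in(0,1/2)$, distinguishing $c(f)\ge1-\eta$ from $c(f)\le\eta$ requires $\Omega(k)$ quantum queries.

### 4.1 The Hard Instances

Fix a power of two $p\ge1/\eta$ so large that $d=p^2+p+1$ satisfies $p^3(1-\eta)^d\le1/4$. Let $\mathbb F$ be the field with $p$ elements. Choose $g_1,\dots,g_d\in\mathbb F^3$, one nonzero vector on each line through the origin, and let
$$\mathcal C=\{(u\cdot g_1,\dots,u\cdot g_d):u\in\mathbb F^3\}.$$
Then $|\mathcal C|=p^3$, and any two coordinates of a uniform codeword are independent and uniform.

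Put $\Delta=8p^7$ and $m=\Delta N$, where $N$ is the largest power of two with $\log_2(Np)+mp^3\le k+m$. Then $N=\Theta(k)$ and $m\le k$.

There are $m$ *constraints*, each with $d$ *slots*. Slot $j$ of constraint $i$ receives an independent uniform *vertex* $v_{ij}\in[N]$. Constraint $i$ also receives a *shift* $s_i\in\mathbb F^d$, drawn in one of two ways:

- **No:** the shifts are independent and uniform.
- **Yes:** choose $z\in\mathbb F^N$ and $\alpha^1,\dots,\alpha^m\in\mathcal C$ independently and uniformly, and set $s_{ij}=z_{v_{ij}}-\alpha^i_j$.

The function $f$ has $n=k+m$ variables of three kinds:

- $\log_2(Np)$ address bits, which encode an element of $[N]\times\mathbb F$;
- one data bit for each pair $(i,\alpha)\in[m]\times\mathcal C$;
- padding bits, which make up the remainder.

Data bit $(i,\alpha)$ is *attached* to the addresses $(v_{ij},\alpha_j+s_{ij})$ for $j\in[d]$. The value of $f$ is the product of all padding bits and all data bits attached to the current address.

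**Lemma 4.2.** A Yes function always has $c(f)\ge1-\eta$. A No function has $c(f)\le\eta$ with probability $1-o(1)$.

*Proof.* For a set $R$ of data bits, let $\Gamma(R)$ be the set of addresses attached to some bit of $R$. Averaging over $R$ makes $f$ vanish on these addresses and leaves it unchanged elsewhere. Hence
$$c_{\overline R}=1-|\Gamma(R)|/(Np).\tag{1}$$

In the Yes case, take $R=\{(i,\alpha^i):i\in[m]\}$. Then $|\overline R|=k$ and $\Gamma(R)\subseteq\{(v,z_v):v\in[N]\}$. So $c(f)\ge1-1/p\ge1-\eta$.

In the No case, fix a set $A$ of addresses of density at most $1-\eta$. Let $X_i$ count the bits $(i,\alpha)$ whose addresses all lie in $A$. For fixed $\alpha$, the $d$ addresses are independent and uniform, so $\mathbb EX_i\le p^3(1-\eta)^d\le1/4$. The $X_i$ are independent and lie in $[0,p^3]$. Hoeffding's inequality gives
$$\Pr\Big[\sum_iX_i\ge m/2\Big]\le e^{-m/(8p^6)}=e^{-Np}.$$
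There are at most $2^{Np}$ sets $A$. So with probability $1-o(1)$, every set $R$ of at least $m/2$ data bits has $|\Gamma(R)|>(1-\eta)Np$.

Now let $|T|\le k$. If $T$ omits a padding bit, then $c_T=0$. Otherwise it omits a set $R$ of at least $m-\log_2(Np)\ge m/2$ data bits. Then $c_T\le c_{\overline R}<\eta$ by (1). ∎

### 4.2 Indistinguishability

Let $\deg(v)$ be the number of slots with vertex $v$. Given a set $I$ of constraints, call one of its slots *private* if no other slot of $I$ has the same vertex.

**Lemma 4.3.** There is a constant $\beta>0$ such that, with probability at least $0.97$, the vertices $v_{ij}$ satisfy both of the following.

1. Every nonempty set of at most $\beta N$ constraints contains a constraint with at least $d-2$ private slots.
2. $\sum_v\deg(v)^2\le200(d\Delta)^2N$.

*Proof.* Expose the $dt$ slots of a set of $t$ constraints one at a time. Each repeats an earlier vertex with conditional probability at most $dt/N$. The probability that some set of $t\le\beta N$ constraints has at least $3t/2$ repeats is therefore at most
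$$\binom mt2^{dt}\Big(\frac{dt}N\Big)^{3t/2}\le\Big(e\Delta2^dd^{3/2}\sqrt{t/N}\Big)^t\le100^{-t},$$
provided $\beta$ is small enough. These bounds sum to at most $1/99$. Fewer than $3t/2$ repeats leave fewer than $3t$ non-private slots, which gives item 1.

Each $\deg(v)$ is binomial with mean $d\Delta$, so $\mathbb E\deg(v)^2\le2(d\Delta)^2$. By Markov's inequality, item 2 fails with probability at most $1/100$. ∎

*Proof of Theorem 4.1.* Fix vertices satisfying Lemma 4.3. We first show by induction on $|I|$ that, for $|I|\le\beta N$, the Yes shifts $(s_i)_{i\in I}$ are jointly uniform.

Choose $i\in I$ as in item 1. Condition on all $\alpha^{i'}$ with $i'\ne i$, and on $z$ outside the vertices of the private slots of $i$. This determines the other shifts in $I$. The at most two non-private coordinates of $s_i$ are jointly uniform, by the pairwise independence of $\alpha^i$. Given $\alpha^i$, the private coordinates are independent and uniform, by the remaining randomness of $z$. So $s_i$ is uniform and independent of the other shifts in $I$, which completes the induction.

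A value of $f$ at address $(v,a)$ depends only on the shifts of constraints containing $v$. By item 2 and Cauchy–Schwarz, any $2Q$ values of $f$ depend on at most $20d\Delta\sqrt{QN}$ shifts. If $Q\le(\beta/(20d\Delta))^2N$, these values have the same joint law under Yes and No. By Fact 2.3, the acceptance probabilities are then equal.

Averaged over the vertices, the two acceptance probabilities differ by at most $0.03$. By Lemma 4.2, a tester must make them differ by $1/3-o(1)$. Hence $Q=\Omega(N)=\Omega(k)$. ∎

## 5 Lower Bounds beyond the Threshold

### 5.1 Unitaries without Inverse Queries

The proof uses the near-orthogonality of permutation operators [Har24], which also underlies the approximation of Haar moments in [SHH25]. Other tasks that become hard without inverse queries appear in [CSM23, TW25].

*Proof of Theorem 1.4(a).* **The instances.** Let $D=2^k$ and $\rho=\lfloor\gamma_1^2D\rfloor/D$. Let $\Lambda$ be a diagonal $k$-qubit projector of rank $\rho D$, and let $Z_1$ be the Pauli $Z$ on the first qubit. Define
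$$(N_0,N_1)=\begin{cases}(I,\ iZ_1)&\text{Yes},\\[2pt] \big(\Lambda/\sqrt\rho,\ (I-\Lambda)/\sqrt{1-\rho}\big)&\text{No}.\end{cases}$$
In both cases the $N_b$ are diagonal, satisfy $\tau(N_b^\dagger N_{b'})=\delta_{bb'}$, and have operator norm at most a constant $\beta\ge1$. For independent Haar-random $k$-qubit unitaries $A$ and $B$, let
$$U=\sqrt\rho\,AN_0B\otimes I+\sqrt{1-\rho}\,AN_1B\otimes Z^{\otimes(k+1)}.$$
In both cases, this is a unitary on $2k+1$ qubits.

Every $T$ with $|T|\le k$ misses one of the last $k+1$ qubits, so $\Pi_T$ annihilates the second term. Thus $c(U)=\sqrt\rho\,\tau|N_0|$. This equals $\sqrt\rho$ in the Yes case and $\rho\le\gamma_2$ in the No case.

Replacing $\rho$ by $\gamma_1^2$ in the Yes case gives a valid Yes instance and moves $U$ by $O(1/D)$ in operator norm. A tester must therefore accept the Yes ensemble with probability at least $2/3-O(Q/D)$, and the No ensemble with probability at most $1/3$.

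**The acceptance probability.** Purify the tester. The accepted part of its final state is a polynomial of degree at most $Q$ in the entries of $U$, with no complex conjugates. The uniform global phase of $A$ removes all cross terms between different degrees.

Let $|N\rangle=D^{-1/2}\sum_xN_{xx}|x,x\rangle$ and $\psi=\sum_b|N_b\rangle|b\rangle$. Then $U$ is a linear function of $(A\otimes B^{\mathsf T}\otimes I)\psi$, and this function is the same in both ensembles. So the mean acceptance probability is
$$\sum_{t=0}^Q\langle\psi^{\otimes t}|E_t|\psi^{\otimes t}\rangle ,$$
where $E_t\succeq0$ does not depend on the ensemble and commutes with every $A^{\otimes t}\otimes B^{\otimes t}\otimes I$.

The operator $E_t^{1/2}$ has the same symmetry. By Schur–Weyl duality,
$$E_t^{1/2}=\sum_{\pi,\sigma\in S_t}P_\pi\otimes P_\sigma\otimes Y_{\pi,\sigma},$$
where $P_\pi$ permutes the $t$ tensor factors. Since $P_\pi\otimes P_\pi\otimes P_\pi$ fixes $\psi^{\otimes t}$, we can remove the first permutation from each term. This gives
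$$E_t^{1/2}\psi^{\otimes t}=\sum_{\kappa\in S_t}\ \sum_{b\in\{0,1\}^t}u_{\kappa,b}\otimes Y_\kappa|b\rangle,\qquad u_{\kappa,b}=(I\otimes P_\kappa)\bigotimes_{i=1}^t|N_{b_i}\rangle,\tag{2}$$
where the operators $Y_\kappa$ do not depend on the ensemble.

**Near-orthonormality.** Let $\pi=\kappa^{-1}\kappa'$, and let $|\pi|$ be $t$ minus the number of cycles of $\pi$. Then
$$\langle u_{\kappa,b},u_{\kappa',b'}\rangle=D^{-|\pi|}\prod_{\text{cycles }O\text{ of }\pi}\tau\Big(\prod_{i\in O}N_{b_i}^\dagger N_{b_i'}\Big).$$
A fixed point $i$ contributes $\delta_{b_ib_i'}$, and $\pi$ moves at most $2|\pi|$ points. So the absolute values, summed over $b'$, are at most $\lambda^{|\pi|}$ with $\lambda=4\beta^4/D$.

We now use the identity $\sum_\pi\lambda^{|\pi|}=\prod_{i<t}(1+i\lambda)$. Bounding row sums shows that the Gram matrix of the $u_{\kappa,b}$ is within $\xi=e^{2\beta^4Q^2/D}-1$ of the identity in operator norm.

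By (2), both acceptance probabilities lie between $1-\xi$ and $1+\xi$ times the same number $\sum_t\sum_{\kappa,b}\|Y_\kappa|b\rangle\|^2$. Their ratio must be at least $2-O(Q/D)$, so $Q=\Omega(\sqrt D)$. ∎

### 5.2 Non-adaptive Testers

We use the control variables and buffer layers of the classical bounds [PRW22, CDL+24]. A quantum tester can compare two distant regions in superposition, so our instances must also agree on every *pair* of regions.

*Proof of Theorem 1.4(b).* **The instances.** Fix $\gamma\in(\gamma_1,\sqrt{\gamma_2})$ and $\eta>0$ with $\gamma-2\eta\ge\gamma_1$ and $\gamma^2+4\eta\le\gamma_2$. Put $\theta=\eta^3/2$.

Cut the integers periodically into *bins* of length $\lfloor\eta^2\sqrt k\rfloor$, separated by *buffers* of length $\lceil\theta\sqrt k\rceil$. Under $\mathrm{Bin}(k,1/2)$, each integer has mass at most $1/\sqrt k$, so each bin $b$ has mass $m_b\le\eta^2$. By averaging over translations of the pattern, we may assume that the buffers have total mass at most $\eta$.

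Let $n=2k$, and let $T$ be a uniform $k$-subset of $[n]$. Independently for each *cell* $u\in\{\pm1\}^T$, draw a uniform sign $\omega$ and then one sign $G_u(b)$ for each bin:

- **Yes:** the $G_u(b)$ are independent given $\omega$, each with mean $\gamma\omega$.
- **No:** with probability $\gamma^2$ they all equal $\omega$, and otherwise they are independent and uniform.

In both cases, each sign is uniform and any two signs in a cell have correlation $\gamma^2$. So any two signs have the same joint law under Yes and No.

For $y\in\{\pm1\}^{\overline T}$, set $f(u,y)=G_u(b)$ if the Hamming weight of $y$ lies in bin $b$. Set $f(u,y)=1$ if it lies in a buffer.

**Correlations.** In the Yes case, $\mathbb E|f_T(u)|\ge\mathbb E[\omega f_T(u)]\ge\gamma-\eta$. In the No case,
$$\mathbb E|f_T(u)|\le\gamma^2+\Big(\sum_bm_b^2\Big)^{1/2}+\eta\le\gamma^2+2\eta .$$
The $2^k$ cells are independent, so $c_T$ is within $\eta$ of its mean with probability $1-o(1)$. This settles the Yes case.

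In the No case, consider any $T'$ with $|T'|\le k$, and let $j=|T\setminus T'|\ge|T'\setminus T|$.

- Suppose $j\le k^{1/4}$. Fixing at most $j$ bits of $y$ changes the law of its weight by $O(j/\sqrt k)$ in total variation. Hence $c_{T'}\le c_{T\cup T'}\le c_T+o(1)$.
- Suppose $j>k^{1/4}$. Then $c_{T'}\le c_H$ for $H=(T\cap T')\cup\overline T$. Outside the buffers, $f_H$ is an average of $2^j$ independent uniform signs, so $\mathbb Ec_H\le\eta+2^{-j/2}$. One cell changes $c_H$ by at most $2^{1-k}$. By McDiarmid's inequality, a deviation of $\eta$ has probability at most $\exp(-\eta^22^{k-1})$, which permits a union bound over the $2^k$ choices of $H$.

Thus $c(f)\le\gamma^2+4\eta\le\gamma_2$ with probability $1-o(1)$.

**Indistinguishability.** A non-adaptive tester prepares a state $\sum_X|X\rangle|\phi_X\rangle$, where $X$ lists the at most $Q$ points whose control bits are on. The queries multiply each term by $f(X)=\prod_{x\in X}f(x)$.

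Call $X$ *light* if no two of its points agree on $T$ while being at distance more than $\theta\sqrt k$. Two points at distance $h$ agree on $T$ with probability at most $2^{-h}$. So the non-light terms have expected squared norm at most $Q^22^{-\theta\sqrt k}$. Deleting them changes each mean acceptance probability by at most $2Q\,2^{-\theta\sqrt k/2}$.

A light list meets at most one bin in each cell. For light $X$ and $X'$, the expectation $\mathbb E[f(X)f(X')]$ given $T$ factors over the cells, and each factor involves at most two signs. It is therefore the same under Yes and No, and so are the density matrices of the truncated states. The tester's advantage is at most $4Q\,2^{-\theta\sqrt k/2}$, which gives $Q=2^{\Omega(\sqrt k)}$. ∎

### 5.3 Adaptive Testers

We take the hard instances of Chen and Patel [CP23] and analyze them by recording queries, in the spirit of [Zha19].

*Proof of Theorem 1.4(c).* **The instances.** Let $n=k+\ell$, $L=2^\ell$ and $a=\binom L{L/2}2^{-L}=\Theta(L^{-1/2})$. Set $\gamma_1=a(1+\frac2{3L})$ and $\gamma_2=a(1+\frac1{3L})$.

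A No function is uniformly random. For a Yes function, choose a uniform $k$-set $T$, which splits the cube into $2^k$ cells of size $L$ according to $x_T$. Then choose $f$ uniformly, subject to its product over each cell being $-1$.

Let $s$ and $\chi$ be the sum and product of $L$ uniform signs, so that $\mathbb E|s|=aL$. Let $s'$ and $\chi'$ be the sum and product of the first $L-2$ signs. Averaging over the last two signs gives
$$\mathbb E[\chi|s|]=\tfrac14\,\mathbb E\big[\chi'(|s'+2|+|s'-2|-2|s'|)\big]=-\Pr[s'=0]\le-a,$$
where the sign uses $4\mid L$. Hence $\mathbb E[\,|s|\mid\chi=-1]=\mathbb E[(1-\chi)|s|]\ge a(L+1)$.

So $c_T$ has mean at least $a(1+1/L)$ for the planted set in the Yes case. It has mean $a$ for every $k$-set in the No case. By Hoeffding's inequality, a deviation of $a/(3L)$ has probability $\exp(-\Omega(2^k/L^3))=\exp(-\Omega(2^{k/4}))$. A union bound shows that both distributions give valid instances with probability $1-o(1)$.

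**Indistinguishability.** Fix $T$. Call a set $B$ of points *light* if no two of its points share a cell while being at distance at least $\ell/2$. A light set has fewer than $L/2$ points in each cell. So the monomials $f(B)=\prod_{x\in B}f(x)$, for light $B$, are orthonormal under both distributions.

The purified state after $t$ queries is a vector-valued polynomial $\psi_t=\sum_{|B|\le t}f(B)\psi_{t,B}$. It satisfies $\psi_t=W_t\psi_{t-1}$, where $W_t$ is a fixed unitary followed by a query. Let $P$ delete the non-light monomials, and define
$$\phi_0=\psi_0,\qquad\phi_t=PW_t\phi_{t-1},\qquad r_t=(1-P)W_t\phi_{t-1}.$$
Let $\|\cdot\|_{\rm yes}$ and $\|\cdot\|_{\rm no}$ be the root-mean-square norms over $f$. Each $W_t$ is an isometry for both, and $P$ is an orthogonal projection for $\|\cdot\|_{\rm no}$.

Put $h=\sum_{t\le Q}\|(1-P)\psi_t\|_{\rm no}$. Both $\|\psi_t-\phi_t\|_{\rm no}$ and $\|r_t\|_{\rm no}$ are at most $\|(1-P)\psi_t\|_{\rm no}+\|\psi_{t-1}-\phi_{t-1}\|_{\rm no}$. By induction, both are at most $h$.

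Each computational-basis coordinate of $r_t$ is a single factor $f(x)$ times a combination of light monomials. Therefore $\|r_t\|_{\rm yes}=\|r_t\|_{\rm no}$, and
$$\|\psi_Q-\phi_Q\|_{\rm yes}\le\sum_t\|r_t\|_{\rm yes}\le Qh .$$
The polynomial $\phi_Q$ has norm at most $1$ and contains only light monomials, so its acceptance probability is the same under both distributions. The tester's advantage given $T$ is thus at most $2(Q+1)h$.

Finally, average over $T$. Two points at distance at least $\ell/2$ share a cell with probability at most $p=(\ell/k)^{\ell/2}$. The vectors $\psi_{t,B}$ do not depend on $T$, so $\mathbb E_T\|(1-P)\psi_t\|_{\rm no}^2\le Q^2p$. Hence $\mathbb E_Th\le Q^2\sqrt p$, and the advantage is at most $4Q^3\sqrt p$. This gives $Q=\Omega(p^{-1/6})=\Omega((k/\ell)^{\ell/12})$. ∎

## 6 Tolerant Junta Tester with Arbitrary Gap

In this section, $\delta:=\gamma_1-\gamma_2$. It suffices to estimate $c(U)$ with error less than $\delta/2$.

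### 6.1 Forward Queries

*Proof of Theorem 1.5(a).* Put $\zeta=2^{-k}\delta/3$, and prepare $\mathrm{poly}(1/\zeta)$ Choi states in parallel. Measure $O(\zeta^{-2}\log(1/\zeta))$ of them in the Bell basis. With probability at least $0.99$, the set $H$ of outcomes contains all of the at most $\zeta^{-2}$ strings with $|\widehat U(x)|\ge\zeta$.

Let $v=(\widehat U(x))_{x\in H}$. The real and imaginary parts of each entry of $vv^\dagger$ are expectations of observables of norm at most $1$. So, with probability at least $0.99$, the remaining copies give an estimate of $vv^\dagger$ with Frobenius error at most $\zeta^2/4$.

Choose $\tilde v$ so that $\tilde v\tilde v^\dagger$ is closest to this estimate. Then
$$\min_\theta\|\tilde v-e^{i\theta}v\|^2=\|\tilde v\|^2+\|v\|^2-2|\langle\tilde v,v\rangle|\le\sqrt2\,\|\tilde v\tilde v^\dagger-vv^\dagger\|_F\le\zeta^2 .$$
Thus every Pauli coefficient of $\widetilde U=\sum_{x\in H}\tilde v_x\sigma_x$ is within $\zeta$ of the corresponding coefficient of $e^{i\theta}U$, for one common $\theta$. A set $T$ of size at most $k$ supports at most $4^k$ Paulis. So $\tau|\Pi_T\widetilde U|$ is within $2^k\zeta=\delta/3$ of $c_T$ for all such $T$ at once. ∎

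### 6.2 Subroutine: Estimating Moments with Inverse Queries

Fix a polynomial $\sum_{j=0}^Jg_jt^j$ that is within $\delta/10$ of $\sqrt t$ on $[0,1]$. Then $c_T$ is within $\delta/10$ of $\sum_jg_jm_j(T)$, where $m_j(T)=\tau((U_T^\dagger U_T)^j)$.

Let $V_j=U$ for odd $j$ and $V_j=U^\dagger$ for even $j$. Define $X_0=I$ and $X_j=\Pi_T(V_jX_{j-1})$. Then $X_j$ is an alternating product of $j$ factors $U_T$ and $U_T^\dagger$, and $m_j(T)=\|X_j\|_2^2$.

Let $\eta$ be a small constant, chosen at the end. Put $d=\lceil k^{2/3}\rceil$ and $d'=\lceil d/\eta^2\rceil$. Call $C\subseteq T$ a *core* of $T$ if a Fourier sample $S$ satisfies
$$\Pr[S\subseteq T,\ |S\setminus C|>d]\le\eta^2 .$$
Let $\Pi^C$ be the projection onto the Paulis with $|\mathrm{supp}(x)\setminus C|\le d'$.

**Lemma 6.1.** If $C$ is a core of $T$, then $\|X_j-\Pi^CX_j\|_2\le2j\eta$.

*Proof.* Let $\sigma$ be a random Pauli string. Independently on each qubit outside $C$, it is uniform in $\{I,X,Y,Z\}$ with probability $1/d'$, and it is the identity otherwise. Define
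$$\nu(A)^2=\mathbb E\|A-\sigma A\sigma\|_2^2=2\sum_x|\widehat A(x)|^2\Big(1-(1-1/d')^{|\mathrm{supp}(x)\setminus C|}\Big).$$
The core property gives $\nu(U_T)^2=\nu(U_T^\dagger)^2\le2(\eta^2+d/d')\le4\eta^2$.

Conjugation by $\sigma$ respects products, so $\nu(AB)\le\nu(A)+\nu(B)$ for contractions $A$ and $B$. Hence $\nu(X_j)\le2j\eta$. Finally, $\nu(A)^2\ge2(1-1/e)\|A-\Pi^CA\|_2^2\ge\|A-\Pi^CA\|_2^2$. ∎

Let $\mathsf T_b$ be the Chebyshev polynomial of degree $b=\lceil\sqrt{d'/\eta}\rceil$, and set
$$h(s)=\mathsf T_b\Big(\frac{d'-s}{d'-1}\Big)\Big/\,\mathsf T_b\Big(\frac{d'}{d'-1}\Big).$$
Since $\mathsf T_b(1+y)\ge1+b^2y$ for $y\ge0$, we have $h(0)=1$ and $|h|\le\eta$ on $[1,d']$.

For any sets $C$ and $R$, let $\Phi_{C,R}$ be the linear map that multiplies $\sigma_x$ by
$$\mathbf 1\big[|\mathrm{supp}(x)\setminus C|\le d'\big]\cdot h\big(|\mathrm{supp}(x)\setminus(C\cup R)|\big).$$
It is a contraction for $\|\cdot\|_2$. Define $Y_0=I$, $Y_j=\Phi_{C,R}(V_jY_{j-1})$ and $a_{C,j}(R)=\|Y_j\|_2^2$.

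**Lemma 6.2.** Let $j\le J$ and $r=2Jb=O(k^{1/3})$.

1. $a_{C,j}(R)$ is the acceptance probability of a circuit with $j$ queries to $U$ and $U^\dagger$.
2. $a_{C,j}$ is a polynomial of degree at most $r$ in the indicator vector of $R$.
3. If $C$ is a core of $T$, then $|a_{C,j}(T)-m_j(T)|\le6J^2\eta$.

*Proof.* Represent operators by their Choi vectors. Left multiplication by $V_j$ costs one query. The map $\Phi_{C,R}$ is a known contraction, so it can be implemented by postselecting an ancilla. This proves item 1.

Item 2 holds because $|\mathrm{supp}(x)\setminus(C\cup R)|$ is affine in the indicator vector of $R$.

For item 3, the map $\Phi_{C,T}$ is within $\eta$ of $\Pi^C\Pi_T$ in operator norm. Together with Lemma 6.1, this gives
$$\|Y_j-X_j\|_2\le\|Y_{j-1}-X_{j-1}\|_2+\eta+2j\eta .$$
So $\|Y_j-X_j\|_2\le3J^2\eta$. Both norms are at most $1$, and the claim follows. ∎

By item 2 and Möbius inversion,
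$$a_{C,j}(T)=\sum_{B\subseteq T,\ |B|\le r}\ \sum_{R\subseteq B}(-1)^{|B\setminus R|}a_{C,j}(R).\tag{3}$$
For $|T|\le k$, this sum has at most $(2k+2)^r$ terms.

### 6.3 Main Algorithm

> **Algorithm 3: Moment-Junta-Tester$(U,k,\gamma_1,\gamma_2)$**
>
> **Input:** oracle access to $U$ and $U^\dagger$. **Output:** Yes or No.
>
> 1. Draw $M=O(k/\eta^4)$ Fourier samples. Let $K$ be the union of those of size at most $k$.
> 2. For every union $C$ of at most $k/d$ samples, every $j\le J$, and every $R\subseteq K$ with $|R|\le r$, estimate $a_{C,j}(R)$ to within $\eta(2k+2)^{-r}$. Use enough repetitions that all estimates are accurate with probability at least $0.99$.
> 3. For each $T\subseteq K$ with $|T|\le k$, start from $C=\emptyset$. While some sample $S\subseteq T$ has $|S\setminus C|>d$, add $S$ to $C$. Then compute estimates $\tilde a_{C,j}(T)$ from (3), and set $\tilde c_T=\sum_jg_j\tilde a_{C,j}(T)$.
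> 4. Output Yes if and only if $\max_T\tilde c_T\ge(\gamma_1+\gamma_2)/2$.

*Proof of Theorem 1.5(b).* For $t\in\{0,d\}$, consider the events $\{S:S\subseteq T,\ |S\setminus C|>t\}$ with $C\subseteq T$ and $|T|\le k$. A shattered family lies inside a single set $T_0$ of size at most $k$. Its patterns depend only on $(C\cap T_0,T\cap T_0)$, so the VC dimension is at most $k\log_23$. By Fact 2.2 and Markov's inequality, with probability at least $0.99$, every such event that contains no sample has probability at most $\eta^2$. Assume that this holds.

First take $t=0$. For any $T$ with $|T|\le k$, let $T'\subseteq K$ be the union of the samples contained in $T$. Then $\|U_T-U_{T'}\|_2\le\eta$. By Lemma 2.1, restricting the maximum to subsets of $K$ loses at most $\eta$.

Next take $t=d$. The loop in Step 3 ends with a core of $T$. It runs at most $k/d$ times, so this core is among the sets treated in Step 2. By Lemma 6.2 and (3), the final estimate of $c(U)$ has error at most
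$$\delta/10+\eta+(6J^2+1)\,\eta\sum_j|g_j| .$$
This is less than $\delta/2$ for a small enough constant $\eta$.

Since $M=O(k)$ and $|K|=O(k^2)$, Step 2 estimates $k^{O(k/d+r)}$ quantities, each with $k^{O(r)}$ queries. Both $k/d$ and $r$ are $O(k^{1/3})$, so the total is $2^{O(k^{1/3}\log k)}$. ∎

## 7 Conclusion

When $\gamma_2<\gamma_1^2$, tolerant junta testing takes $\Theta(k)$ quantum queries, and product states with single-qubit measurements already attain this bound. Beyond this threshold, forward-only testers for unitaries need exponentially many queries, and non-adaptive testers need $2^{\Omega(\sqrt k)}$. Inverse queries together with adaptivity overcome both bounds.

The main remaining question is the adaptive complexity at fixed constants with $\gamma_2\ge\gamma_1^2$, for Boolean functions or for unitaries with inverse queries. It lies between $\Omega(k)$ and $2^{O(k^{1/3}\log k)}$. Our non-adaptive Boolean bound also leaves out the boundary case $\gamma_2=\gamma_1^2$. As in [BLY+26], all bounds concern queries, and the classical post-processing may take exponential time.
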